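# The classification of homogeneous Cowen–Douglas tuples on bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the homogeneous operator tuples in the Cowen–Douglas class of an arbitrary bounded symmetric domain, up to unitary equivalence and up to similarity. Korányi and Misra described these tuples for the disc and the Euclidean ball and left the general case open. In one variable we also remove the Cowen–Douglas hypothesis and classify all irreducible homogeneous operators of finite multiplicity.

## 1. Introduction

Let $D\subset\mathbb C^d$ be a bounded symmetric domain in its Harish-Chandra realization, not necessarily irreducible. Let $G$ be the universal cover of the identity component of $\operatorname{Aut}(D)$, and let $K$ be the stabilizer of $0$.

A commuting tuple $T=(T_1,\dots,T_d)$ of bounded operators on a nonzero separable Hilbert space $\mathcal H$ is *homogeneous* if its Taylor spectrum lies in $\overline D$ and $g(T)$ is unitarily equivalent to $T$ for all $g\in G$. A unitary representation $U$ of $G$ is *associated* with $T$ if $U_g^*TU_g=g(T)$.

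The tuple $T^*$ is in the *Cowen–Douglas class of rank $m$* if each space $\sum_j(T_j-w_j)\mathcal H$, $w\in D$, is closed of codimension $m$, and the orthogonal complements of these spaces span a dense subspace.

### Previous results

On the disc, Wilkins [W] treated rank two. Korányi and Misra constructed families of every rank [KM1] and then obtained the classification [KM2].

In [KM3] they analysed the homogeneous bundles and their invariant Hilbert spaces over every irreducible $D$. Two analytic questions remained.

* Are the coordinate multiplications always bounded on these spaces?
* Is every homogeneous Cowen–Douglas tuple similar to a direct sum of *basic* tuples, those induced from irreducible representations of $K$?

They proved both for the Euclidean ball and wrote: "Whether these results hold for more general $\mathcal D$ remains unanswered."

For domains of higher rank, the scalar case was settled by Bagchi–Misra [BM1] and Arazy–Zhang [AZ] using the Faraut–Korányi norm formula. No such formula is available for general vector-valued spaces. Misra–Upmeier [MU] studied a particular vector-valued family, and Deb–Hazra [DH] classified tuples of low rank on the polydisc.

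Without the Cowen–Douglas hypothesis, every irreducible homogeneous operator on the disc is a block shift [BM2]. The classification was known for blocks of dimension one [BM2] and two [Ko, Ha1], with partial results for dimension three [Ha2].

### The new results

Write $\mathfrak g_{\mathbb C}=\mathfrak p^+\oplus\mathfrak k_{\mathbb C}\oplus\mathfrak p^-$. The summands are the $1,0,-1$ eigenspaces of $\operatorname{ad}H$ for an element $H\in i\mathfrak k$, and $D\subset\mathfrak p^+=\mathbb C^d$. Put $\mathfrak q=\mathfrak k_{\mathbb C}\oplus\mathfrak p^-$.

A *datum* is a representation $\varrho$ of $\mathfrak q$ on a nonzero finite-dimensional Hilbert space $V$, with $\varrho(\mathfrak k)$ skew-adjoint. Replacing the action of $\mathfrak p^-$ by zero gives a datum $\varrho^0$. It is an orthogonal sum of irreducible data $\tau_i$, the *constituents* of $\varrho$.

Holomorphic induction gives a representation of $\mathfrak g_{\mathbb C}$ on the space $\mathcal P(V)$ of $V$-valued polynomials:
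$$
\pi_\varrho(X)f(z)=\varrho\big((e^{-\operatorname{ad}z}X)_{\mathfrak q}\big)f(z)-\partial_{v_X(z)}f(z),
\qquad v_X(z)=(e^{-\operatorname{ad}z}X)_{\mathfrak p^+}. \tag{1}
$$
An inner product on $\mathcal P(V)$ is *invariant* if $\pi_\varrho(\mathfrak g)$ is skew-symmetric. An irreducible datum is *regular* if such an inner product exists. An arbitrary datum is *regular* if all its constituents are.

The regular irreducible data are known explicitly [EHW, J]: for each simple factor of $\mathfrak g$, the central parameter must lie strictly before the first reduction point. In the scalar case this is the continuous part of the Wallach set.

For regular $\varrho$, the inner product of $V$, viewed as the space of constants, extends uniquely to an invariant inner product on $\mathcal P(V)$ (Proposition 1). Let $\mathcal H_\varrho$ be the completion and $M^\varrho$ the tuple of coordinate multiplications.

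**Theorem A.** *Let $D$ be any bounded symmetric domain.*

1. *For every regular datum $\varrho$, the tuple $M^\varrho$ is bounded and homogeneous, with Taylor spectrum $\overline D$. Its adjoint is in the Cowen–Douglas class of rank $\dim V$.*

2. *For a homogeneous tuple $T$, put $\mathcal K_n=\bigcap_{|\alpha|=n}\ker T^{*\alpha}$. The following are equivalent.*
   * *(a) $T^*$ is in the Cowen–Douglas class.*
   * *(b) $\dim\mathcal K_1<\infty$ and $\bigcup_n\mathcal K_n$ is dense.*
   * *(c) $T$ has an associated representation that is a finite sum of irreducible highest weight representations.*
   * *(d) $T$ is unitarily equivalent to $M^\varrho$ for a regular datum $\varrho$.*

3. *$M^\varrho$ and $M^\sigma$ are unitarily equivalent if and only if $\varrho$ and $\sigma$ are. The tuple $M^\varrho$ is irreducible if and only if $\varrho$ is not an orthogonal sum of two data.*

4. *$M^\varrho$ is similar to $\bigoplus_iM^{\tau_i}$. Moreover, $M^\varrho$ and $M^\sigma$ are similar if and only if $\varrho^0\cong\sigma^0$, that is, if and only if their associated representations are equivalent.*

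For example, the operators of [KM1] correspond to $V=\mathbb C^{m+1}$ and $-\varrho(H)=\operatorname{diag}(\lambda-\frac m2+j)_{j=0}^m$, with $\mathfrak p^-$ acting through a shift with $m$ positive weights.

For an irreducible homogeneous operator on the disc, the *blocks* are the $K$-isotypic subspaces of the associated representation. The *multiplicity* is the supremum of their dimensions.

**Theorem B.** *An irreducible homogeneous operator of finite multiplicity $m$ is unitarily equivalent to one of the following.*

* *(i) $M^\varrho$ or its adjoint, for an orthogonally indecomposable regular datum $\varrho$.*
* *(ii) A bilateral weighted shift with weights $\dots,1,1,b,1,1,\dots$, where $b>0$.*
* *(iii) A bilateral block shift on $\ell^2(c+\mathbb Z,\mathbb C^m)$ with $m\le2$, whose block from $t-1$ to $t$ is $(t-\eta)/\sqrt{t(t-1)-\omega}$. Here $c\in\mathbb R$, $\omega<t(t-1)$ for all $t\in c+\mathbb Z$, and $\eta$ is a matrix with $\eta^2-\eta=\omega I$.*

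The bilateral shifts of multiplicity one and two are sorted into equivalence classes in [BM2, Ha1]. Thus Theorem B completes the classification in finite multiplicity. In particular, for $3\le m<\infty$ the Korányi–Misra operators of [KM2] and their adjoints are the only examples.

### Method

We use no explicit norm formula. The Casimir operator expresses the norm of a polynomial through the norms of its derivatives, and this gives recursions in the degree with summable errors. For the multiplication operators, a term that would cause logarithmic growth is cancelled by a matrix Gårding inequality.

Throughout, $C$ denotes constants independent of the degree and of the vectors under consideration.

## 2. Preliminaries

### Structure theory

We use the following standard facts [S]. The domain $D$ is convex and circled. The group $K$ acts linearly, and every $g\in G$ is holomorphic near $\overline D$. The algebra $\mathfrak g$ is semisimple without compact factors, and $[\mathfrak p^+,\mathfrak p^-]=\mathfrak k_{\mathbb C}$.

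Let $\bar X$ denote conjugation with respect to $\mathfrak g$, and put $X^*=-\bar X$. Then $\pi(X)^*=\pi(X^*)$ for any invariant inner product. Harish-Chandra's strongly orthogonal roots give $x_1,\dots,x_r\in\mathfrak p^+$ and $h_j=[x_j,\bar x_j]\in i\mathfrak k$ with these properties.

**(S1)** The triples $(x_j,h_j,\bar x_j)$ are mutually commuting $\mathfrak{sl}_2$-triples. Every $a\in\mathfrak p^+$ is $K$-conjugate to some $\sum a_jx_j$ with $a_j\ge0$, and $a\in\overline D$ exactly when all $a_j\le1$.

**(S2)** On $\mathfrak p^+$, the eigenvalues of $\operatorname{ad}h_j$ lie in $\{0,1,2\}$, and its $2$-eigenspace is $\mathbb Cx_j$. The eigenvalues of $\operatorname{ad}\sum h_j$ lie in $\{1,2\}$.

Let $B$ be the Killing form. Choose a basis $e_i$ of $\mathfrak p^+$ with $B(e_i,e_j^*)=-\delta_{ij}$. Since a linear change of coordinates does not affect Theorem A, we use the corresponding coordinates $z_i$. Then $\partial_i=-\pi_\varrho(e_i)$.

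For $A\in\mathfrak k_{\mathbb C}$ we have $\sum_iB(A,[e_i^*,e_i])=\operatorname{tr}(\operatorname{ad}A|_{\mathfrak p^+})=\frac12B(A,H)$. Hence
$$
H=2\sum_i[e_i^*,e_i]. \tag{2}
$$
Let $A_a$ be a $B$-orthonormal basis of $i\mathfrak k$ with $A_1=H/\sqrt{2d}$, and put $\mathcal C_{\mathfrak k}=\sum A_a^2$. The Casimir element of $\mathfrak g$ is $\mathcal C_{\mathfrak g}=\mathcal C_{\mathfrak k}-\sum(e_ie_i^*+e_i^*e_i)$. By (2),
$$
\sum_ie_i^*e_i=\tfrac12\mathcal C_{\mathfrak k}+\tfrac14H-\tfrac12\mathcal C_{\mathfrak g}. \tag{3}
$$
This is the identity behind Parthasarathy's inequality for highest weight modules (cf. [EHW]).

In any representation $\pi$ we write $N=-\pi(H)$. On $\mathcal P(V)$ we have $N=\sum z_i\partial_i-\varrho(H)$, so the eigenspaces of $N$ are finite-dimensional.

### The spaces $\mathcal H_\varrho$

Formula (1) is the derivative of the multiplier representation
$$
(U^\varrho_{g^{-1}}f)(z)=\varrho(b(g,z))^{-1}f(gz)
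$$
on $\operatorname{Hol}(D,V)$. Here $g\exp z=\exp(gz)\,b(g,z)$, with $b$ lifted to the simply connected group of $\mathfrak q$ [KM3, §1].

For irreducible regular $\tau$ we use the following known fact ([EHW]; [KM3, §3]). The space $\mathcal H_\tau$ is a reproducing kernel space of holomorphic functions on $D$. On it, $U^\tau$ is an irreducible unitary highest weight representation whose $K$-finite vectors are the polynomials.

For irreducible $D$, the next proposition is essentially in [KM3]. We give a short proof.

**Proposition 1.** *The inner product of $V$ extends to an invariant inner product for $\pi_\varrho$ if and only if $\varrho$ is regular. The extension is unique. Its completion $\mathcal H_\varrho$ is a reproducing kernel space in $\operatorname{Hol}(D,V)$, on which $U^\varrho$ is unitary and equivalent to $\bigoplus U^{\tau_i}$.*

*Proof.* Suppose an extension exists. Every submodule is graded by the eigenspaces of $N$, so it has an invariant orthogonal complement. Since $\varrho(\mathfrak p^-)$ lowers the eigenvalues of $\varrho(H)$, the module $\pi_\varrho$ has a filtration with quotients $\pi_{\tau_i}$. Hence every $\tau_i$ is regular.

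By differentiation, every nonzero submodule contains a nonzero constant. Applying this to the complement of the submodule generated by $V$, we see that $V$ generates $\mathcal P(V)$. Therefore $\mathcal P(V)$ is the orthogonal sum of $V$ and $\pi(\mathfrak p^-)\mathcal P(V)$. The relation $\langle\pi(Y)f,f'\rangle=\langle f,\pi(Y^*)f'\rangle$ now determines the inner product, by induction on the eigenvalue of $N$.

Conversely, let $\varrho$ be regular. Let $\mathfrak p^+$ act trivially on $V$, and form the induced module
$$\mathfrak U(\mathfrak g_{\mathbb C})\otimes_{\mathfrak U(\mathfrak k_{\mathbb C}+\mathfrak p^+)}V\cong S(\mathfrak p^-)\otimes V.$$
It has natural homomorphisms $\kappa$ to $\pi_\varrho$ and $\kappa_0$ to $\pi_{\varrho^0}$. The map $\kappa_0$ is onto by the preceding paragraph. It is therefore bijective, by comparing dimensions of eigenspaces of $N$.

Thus $\Gamma=\kappa\kappa_0^{-1}$ intertwines $\pi_{\varrho^0}$ with $\pi_\varrho$ and fixes the constants. Its kernel is a submodule without nonzero constants, so $\Gamma$ is injective, and hence bijective by dimensions.

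Both $\Gamma$ and $\Gamma^{-1}$ commute with $N$ and with all $\partial_i$, so they are differential operators of finite order with constant coefficients. Consequently $\Gamma$ is a continuous automorphism of $\operatorname{Hol}(D,V)$ intertwining $U^{\varrho^0}$ with $U^\varrho$. Use it to transport the Hilbert space $\bigoplus\mathcal H_{\tau_i}$. ∎

## 3. Equivalence of norms

The representations $\pi_\varrho$ and $\pi_{\varrho^0}$ agree on $\mathfrak k_{\mathbb C}+\mathfrak p^+$. They therefore have the same $K$-isotypic components, and these are mutually orthogonal for both inner products.

On one such component, $N$ is a scalar $t$, and $\pi(\frac12\mathcal C_{\mathfrak k}+\frac14H)$ is a scalar $q$. Keeping only the term $A_1^2$ of $\mathcal C_{\mathfrak k}$ gives
$$
q\ge \frac{t^2}{4d}-\frac t4. \tag{4}
$$
By Proposition 1, $\pi(\mathcal C_{\mathfrak g})$ is scalar on each of finitely many orthogonal summands, so it is bounded. For $f$ in the component and either norm, (3) gives
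$$
(q-C)\|f\|^2\le\sum_i\|\partial_if\|^2\le(q+C)\|f\|^2. \tag{5}
$$

**Proposition 2.** *For regular $\varrho$, we have $\mathcal H_\varrho=\mathcal H_{\varrho^0}$ with equivalent norms.*

*Proof.* Denote the two norms, in either order, by $\|\cdot\|_1$ and $\|\cdot\|_2$. Let $a(s)$ be the least constant such that $\|f\|_1^2\le a(s)\|f\|_2^2$ on the finite-dimensional spectral subspace $N\le s$.

Let $f$ lie in an isotypic component with $s-1<t\le s$. Each $\partial_i$ lowers $N$ by one, so (5) gives
$$
(q-C)\|f\|_1^2\le\sum_i\|\partial_if\|_1^2\le a(s-1)\sum_i\|\partial_if\|_2^2\le a(s-1)(q+C)\|f\|_2^2 .
$$
By (4) and orthogonality of the components, $a(s)\le(1+Cs^{-2})\,a(s-1)$ for large $s$. Hence $a$ is bounded. Both completions have continuous point evaluations, so they are the same space of functions. ∎

## 4. Boundedness of the multiplication operators

The next lemma is a weak form, for group representations, of the matrix Gårding inequality of Lax and Nirenberg [LN]. Its proof adapts the usual wave packet argument.

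**Lemma 3.** *Let $U$ be a unitary representation of a Lie group, with space of smooth vectors $\mathcal H^\infty$. Let $X_1,\dots,X_l$ be a basis of the Lie algebra, and put $S_a=-i\,dU(X_a)$. Let $E_0,\dots,E_l$ be Hermitian $p\times p$ matrices, and put*
$$\mathbb E=E_0\otimes1+\sum_aE_a\otimes S_a.$$
*Suppose $\langle\mathbb E(v\otimes u),v\otimes u\rangle\ge0$ for all $v\in\mathbb C^p$ and $u\in\mathcal H^\infty$. Then there is a constant $C$ such that*
$$
\langle\mathbb EF,F\rangle\ge-C\sqrt R\,\|F\|^2
$$
*whenever $R\ge1$, $F\in\mathbb C^p\otimes\mathcal H^\infty$, and $\|S_aF\|\le R\|F\|$ for all $a$.*

*Proof.* Put $E(\xi)=E_0+\sum\xi_aE_a$ for $\xi\in\mathbb R^l$. For nonzero $F'\in\mathbb C^p\otimes\mathcal H^\infty$, set $\mu_a=\langle S_aF',F'\rangle/\|F'\|^2$. Summing the hypothesis over the components $u$ of $F'$ shows that $E(\mu)\ge0$. Also $|\mu_a-\xi_a|\le\|(S_a-\xi_a)F'\|/\|F'\|$. Thus, for every $\xi$,
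$$
\langle E(\xi)F',F'\rangle\ge-C\|F'\|\sum_a\|(S_a-\xi_a)F'\|. \tag{6}
$$

Let $\varepsilon=R^{-1/2}$. Choose $\phi\in C_c^\infty(\mathbb R^l)$ supported in $|t|\le\varepsilon$, with $\|\phi\|_2=1$ and $\|\nabla\phi\|_2\le C/\varepsilon$. Put $U_t=U(\exp\sum t_aX_a)$ and $(JF)(t)=\phi(t)U_tF$. Then $J$ is an isometry into $L^2(\mathbb R^l,\mathbb C^p\otimes\mathcal H)$, and it commutes with the matrices $E_a$.

By the formulas for the adjoint action and for the derivative of $\exp$, both $S_aU_tF$ and $-i\partial_{t_a}U_tF$ have the form
$$U_t\Big(S_a+\sum_bO(|t|)S_b\Big)F\qquad(|t|\le1).$$
Hence $S_aJF$ and $-i\partial_{t_a}JF$ each differ from $JS_aF$ in $L^2$ by at most $C(\varepsilon R+\varepsilon^{-1})\|F\|\le C\sqrt R\|F\|$.

Let $W$ be $J$ followed by the unitary Fourier transform. Then $WF(\xi)$ is a smooth vector for every $\xi$. The three functions $WS_aF$, $S_aWF$ and $\xi_aWF$ are within $C\sqrt R\|F\|$ of one another in $L^2$. Therefore
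$$
\langle\mathbb EF,F\rangle\ge\int\langle E(\xi)WF(\xi),WF(\xi)\rangle\,d\xi-C\sqrt R\|F\|^2 .
$$
Now apply (6) with $F'=WF(\xi)$, and use Cauchy–Schwarz. ∎

For the rest of this section, $\tau$ is irreducible and regular, and $\pi=dU^\tau$. For smooth vectors $F=(f_0,\dots,f_d)$ define
$$
\mathcal Q(F)=\sum_{j,k=1}^d\langle\pi([e_k,e_j^*])f_k,f_j\rangle-4\operatorname{Re}\sum_{k=1}^d\langle\partial_kf_k,f_0\rangle+\langle(2N+C_0)f_0,f_0\rangle .
$$
This is the quadratic form of an operator $\mathbb E$ of the type in Lemma 3.

**Lemma 4.** *If $C_0$ is large enough, then $\mathcal Q(v\otimes u)\ge0$ for all $v\in\mathbb C^{d+1}$ and all smooth $u$.*

*Proof.* Put $N_j=-\frac12\pi(h_j)$. By (1) and (S2), the eigenvalues of $N_j$ and of $N-\sum N_j$ on polynomials are bounded below. So these self-adjoint operators are bounded below. Choose $C_0$ with $2(N-\sum N_j)+C_0\ge0$.

For $|\zeta|=1$, conjugating $N_j$ by $\exp s(\zeta x_j+\bar\zeta\bar x_j)$ gives
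$$
\cosh(2s)N_j+\tfrac12\sinh(2s)\,\pi(\zeta x_j+\bar\zeta x_j^*)\ge-C .
$$
Divide by $\cosh 2s$, let $s\to\infty$, and vary $\zeta$. This yields
$$
|\langle\pi(x_j)u,u\rangle|\le\langle N_ju,u\rangle. \tag{7}
$$

Write $v=(t,a)\in\mathbb C\oplus\mathfrak p^+$. Then
$$
\mathcal Q(v\otimes u)=\langle\pi([a,a^*])u,u\rangle+4\operatorname{Re}\,\bar t\langle\pi(a)u,u\rangle+|t|^2\langle(2N+C_0)u,u\rangle .
$$
This expression is invariant under the simultaneous action of $K$ on $a$ and $u$. By (S1) we may assume $a=\sum a_jx_j$ with $a_j\ge0$. Then $\pi([a,a^*])=2\sum a_j^2N_j$. By (7) and the choice of $C_0$,
$$
\mathcal Q(v\otimes u)\ge2\sum_j(a_j-|t|)^2\langle N_ju,u\rangle\ge0. \qquad∎
$$

**Proposition 5.** *The coordinate multiplications are bounded on $\mathcal H_\varrho$ for every regular $\varrho$.*

*Proof.* By Proposition 2 it suffices to treat $\mathcal H_\tau$ with $\tau$ irreducible. The spaces $\mathcal P_n$ of homogeneous polynomials of degree $n$ are then the eigenspaces of $N$, so they are orthogonal.

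Put $\Omega=\sum\partial_i^*\partial_i$. Since $\pi(\mathcal C_{\mathfrak g})$ is scalar, (3) and (4) show that $\Omega$ is a scalar $\omega$ on each isotypic component of $\mathcal P_n$, with $\omega\ge n^2/C$ for large $n$.

For each $X\in\mathfrak g_{\mathbb C}$ we have
$$
\|\pi(X)f\|\le C_X(n+1)\|f\|\qquad(f\in\mathcal P_n). \tag{8}
$$
For $X\in i\mathfrak k$ this holds because $\pi(X)$ is self-adjoint on $\mathcal P_n$ with eigenvalues $O(n)$. It follows for $\mathfrak p^+$ by (3), and for $\mathfrak p^-$ by taking adjoints.

Next we compute $[\Omega,z_j]$. For $A\in\mathfrak k_{\mathbb C}$, formula (1) gives $[\pi(A),z_j]=\sum_kB(A,[e_k,e_j^*])z_k$. Combining (3) with the identity $[X^2,z]=2X[X,z]-[X,[X,z]]$, we obtain
$$
[\Omega,z_j]=\sum_k\pi([e_k,e_j^*])\,z_k+\theta_j, \tag{9}
$$
where $\theta_j$ is multiplication by a fixed scalar linear function.

Let $b_n$ be the maximum of $\sum_j\|z_jf\|^2$ over unit vectors $f\in\mathcal P_n$. This quadratic form is $K$-invariant, so the maximum is attained at some $f$ in a single isotypic component. Write $\Omega f=\omega f$. We estimate
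$$I=\sum_j\langle\Omega z_jf,z_jf\rangle$$
in two ways.

By Euler's identity,
$$
I=\sum_{i,j}\|z_j\partial_if+\delta_{ij}f\|^2=\sum_{i,j}\|z_j\partial_if\|^2+2n+d\le\omega b_{n-1}+2n+d. \tag{10}
$$

For a lower bound, take $F=(f,z_1f,\dots,z_df)$, so that $\|F\|^2=1+b_n$. Lemmas 3 and 4, together with (8), give $\mathcal Q(F)\ge-C\sqrt n\,(1+b_n)$ for $n\ge1$. Since $\sum_k\partial_k(z_kf)=(n+d)f$ and $Nf=(n-\tau(H))f$, this says
$$
\sum_{j,k}\langle\pi([e_k,e_j^*])z_kf,z_jf\rangle\ge2n-C\sqrt n\,(1+b_n).
$$
The terms $\theta_j$ in (9) contribute $O(b_n)$ to $I$. Therefore
$$
I\ge\omega b_n+2n-C\sqrt n\,(1+b_n). \tag{11}
$$

The terms $2n$ in (10) and (11) cancel. Dividing by $\omega$ gives, for large $n$,
$$
(1-Cn^{-3/2})(1+b_n)\le1+b_{n-1}.
$$
Since $\sum n^{-3/2}<\infty$, the sequence $b_n$ is bounded. So each $z_j$ is bounded on polynomials. Its extension is multiplication by $z_j$, because point evaluations are continuous. ∎

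## 5. Proof of Theorem A(1)

Write $M=M^\varrho$ and $U=U^\varrho$. If $\varphi$ is a scalar multiplier of $\mathcal H_\varrho$, then so is $\varphi\circ g$, and
$$
U_g^*M_\varphi U_g=M_{\varphi\circ g}. \tag{12}
$$

**Spectrum and homogeneity.** Let $\ell_j(z)x_j$ be the component of $z$ in the $2$-eigenspace of $\operatorname{ad}h_j$. Take $X=\zeta x_j+\bar\zeta\bar x_j$ with $|\zeta|=1$. Then $v_X(z)=\zeta x_j+\frac12\bar\zeta[z,[z,\bar x_j]]$, and (S2) gives $\ell_j(v_X(z))=\zeta-\bar\zeta\,\ell_j(z)^2$. Integrating, we find that $g=\exp sX$ and $\alpha=\zeta\tanh s$ satisfy
$$
\ell_j\circ g=\frac{\ell_j+\alpha}{1+\bar\alpha\ell_j},
\qquad\text{so}\qquad
\frac1{1+\bar\alpha\ell_j}=\frac{1-\bar\alpha\,\ell_j\circ g}{1-|\alpha|^2}.
$$
The last function is a multiplier for every $|\alpha|<1$. Hence $M_{\ell_j}$ has spectral radius at most one, and so does $M_{\ell_j\circ k}$ for every $k\in K$. By the spectral mapping theorem and (S1), the Taylor spectrum of $M$ lies in $\overline D$.

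A function $\varphi$ holomorphic near $\overline D$ is a uniform limit of polynomials on a neighbourhood of $\overline D$. By continuity of the functional calculus, $\varphi$ is a multiplier and $\varphi(M)=M_\varphi$. Now (12) shows that $M$ is homogeneous with associated representation $U$.

**The Cowen–Douglas property.** It suffices to prove
$$
\sum_j(z_j-w_j)\mathcal H_\varrho=\{f\in\mathcal H_\varrho:f(w)=0\}\qquad(w\in D). \tag{13}
$$
This also shows that the spectrum contains $D$. By Proposition 2 we may take $\varrho$ irreducible.

If $f=\sum_{n\ge1}f_n$ with $f_n\in\mathcal P_n$, then $f=\sum_jz_j\sum_nn^{-1}\partial_jf_n$. The inner sums converge in $\mathcal H_\varrho$ by (8). This proves (13) at $w=0$.

Now let $w=g0$ and $f(w)=0$. Applying the case $w=0$ to $U_g^{-1}f$ gives $f\in\sum_j(g^{-1})_j\mathcal H_\varrho$. Each coordinate $(g^{-1})_j$ vanishes at $w$. By convexity it equals $\sum_k(z_k-w_k)\psi_{jk}$ with $\psi_{jk}$ holomorphic near $\overline D$. These functions are multipliers, so (13) follows. ∎

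## 6. Proof of Theorem A(2) and A(3)

Let $\mathcal A$ be the commutant of $\{T_j,T_j^*\}$. The use of Levi's theorem in the next lemma follows [KM1, §6].

**Lemma 6.** *If $T$ is homogeneous and $\dim\mathcal A<\infty$, then $T$ has a unique associated representation.*

*Proof.* The pairs $(g,W)$, with $W$ unitary and $W^*TW=g(T)$, form a closed subgroup $\widehat G$ of the Polish group $G\times\mathrm U(\mathcal H)$. The projection $\widehat G\to G$ is onto, hence open. Its kernel is the compact Lie group $\mathrm U(\mathcal A)$.

An extension of a Lie group by a Lie group is a Lie group [Gl]. By Levi's theorem the corresponding extension of Lie algebras splits. Since $G$ is simply connected, the splitting integrates to an associated representation $U$.

Every continuous homomorphism from $G$ to a compact Lie group is trivial, because $\mathfrak g$ is semisimple without compact factors. The operators $U_g$ normalize $\mathcal A$, so they commute with it. If $U'$ is another associated representation, then $g\mapsto U'_gU_g^*$ is a homomorphism into $\mathrm U(\mathcal A)$, and is therefore trivial. ∎

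**Lemma 7.** *Let $U$ be associated with $T$, put $\pi=dU$, and suppose $N$ has compact resolvent. Then the algebraic span $\mathcal F$ of the eigenvectors of $N$ consists of smooth vectors and is stable under $\pi$ and $T$. On $\mathcal F$,*
$$
[\pi(X),T_j]=-v_X(T)_j\qquad(X\in\mathfrak g_{\mathbb C}). \tag{14}
$$

*Proof.* Each eigenprojection of $N$ has the form $\int\psi(s)e^{isN}ds$ with $\psi$ a Schwartz function. It preserves smooth vectors, because $\operatorname{Ad}(\exp isH)$ is bounded. So smooth vectors are dense in each eigenspace, and they fill it because it is finite-dimensional.

Covariance under rotations shows that $T_j$ raises $N$ by one. The space $\mathcal F$ is stable under $\pi$ because $\operatorname{ad}H$ is diagonalizable. Differentiating $T_jU_g=U_g\,g(T)_j$ at the identity gives (14). ∎

**Proof of A(2).** We have already shown that (d) implies (a) and (c).

Assume (a). The joint eigenspaces of $T^*$ have local antiholomorphic frames [CS]. The Taylor coefficients of such a frame at $0$ lie in $\bigcup\mathcal K_n$, and they span a dense subspace by analytic continuation. Thus (b) holds.

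Assume (b). Each $\mathcal K_n$ is finite-dimensional, since $T^*:\mathcal K_{n+1}\to\mathcal K_n^d$ has kernel $\mathcal K_1$. Suppose $A\in\mathcal A$ vanishes on $\mathcal K_1$. Then so does $A^*$, because $\mathcal K_1$ reduces $A$. If $A\mathcal K_n=0$, then $A\mathcal K_{n+1}\subset\mathcal K_1$, so $A^*A\mathcal K_{n+1}=0$. By induction and density, $A=0$. Thus $\dim\mathcal A<\infty$, and Lemma 6 provides an associated representation $U$.

The spaces $\mathcal K_n$ are $K$-invariant. An eigenvector of $N$ in $\mathcal K_{n+1}\ominus\mathcal K_n$ is sent by some $T^{*\alpha}$ with $|\alpha|=n$ to a nonzero eigenvector in $\mathcal K_1$. Its eigenvalue therefore lies in $n+\operatorname{spec}(N|_{\mathcal K_1})$. Hence $N$ is bounded below and has compact resolvent. The same is true under (c).

We now deduce (d) from either (b) or (c). On $\mathcal F$, the operators $\partial_i=-\pi(e_i)$ commute and are locally nilpotent. By (14), $[\partial_i,T_j]=\delta_{ij}$. Put $V=\bigcap\ker\partial_i$. By the standard structure lemma for such modules over the Weyl algebra, the map
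$$\mathbb C[z]\otimes V\to\mathcal F,\qquad p\otimes v\mapsto p(T)v$$
is bijective. Explicitly, its inverse is $f\mapsto\sum z^\alpha\otimes P\partial^\alpha f/\alpha!$, where $P=\sum(-T)^\alpha\partial^\alpha/\alpha!$.

The space $V$ is finite-dimensional. Under (c), it is the sum of the highest $K$-types of the summands. Under (b), both $V$ and $\mathcal K_1$ are complements of $\sum T_j\mathcal F$ in each eigenspace of $N$.

Identify $\mathcal F$ with $\mathcal P(V)$. For $X\in\mathfrak q$ we have $v_X(0)=0$, so by (14) the operator $\pi(X)$ preserves $\sum z_j\mathcal F$. Thus
$$(\pi(X)f)(0)=\varrho(X)f(0)\qquad(X\in\mathfrak q)$$
for a representation $\varrho$ of $\mathfrak q$ on $V$. It is a datum, because $\pi(\mathfrak k)$ preserves $V$ and is skew-symmetric.

For $w\in\mathfrak p^+$, the operator $e^{-\pi(w)}$ is translation by $w$. Hence, for every $X\in\mathfrak g_{\mathbb C}$,
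$$
(\pi(X)f)(w)=\big(\pi(e^{-\operatorname{ad}w}X)\,e^{-\pi(w)}f\big)(0)=(\pi_\varrho(X)f)(w).
$$
By Proposition 1, $\varrho$ is regular and the inner product is that of $\mathcal H_\varrho$. This proves (d). ∎

**Proof of A(3).** Let $W$ be a unitary intertwining $M^\varrho$ with $M^\sigma$. By the uniqueness in Lemma 6, it intertwines $U^\varrho$ with $U^\sigma$. It therefore maps polynomials onto polynomials and constants onto constants.

Let $W_0$ be its restriction to the constants. Since $W$ intertwines the multiplications, $Wf=W_0\circ f$. Evaluating (1) at $0$ gives $W_0\varrho=\sigma W_0$. The converse follows from the uniqueness in Proposition 1.

For the irreducibility statement, apply this to $W=1-2P$, where $P$ is a reducing projection. ∎

## 7. Proof of Theorem A(4)

Proposition 2 shows that $M^\varrho$ is similar to $M^{\varrho^0}=\bigoplus M^{\tau_i}$. The classes of $\varrho^0$ and $U^\varrho$ determine each other, by Proposition 1 and because $V$ is the space of $\mathfrak p^+$-invariant vectors. It remains to recover $\varrho^0$ from the similarity class.

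By (13), a bounded operator $A$ intertwining two of our tuples has the form $(Af)(z)=\Phi_A(z)f(z)$, with $\Phi_A$ holomorphic.

**Lemma 8.** *Let $\tau,\sigma$ be irreducible regular data, and let $A:\mathcal H_\tau\to\mathcal H_\sigma$ be an intertwiner. If $\sigma(H)>\tau(H)$, then $\Phi_A(0)=0$. If $\sigma(H)=\tau(H)$, then $\Phi_A(0)$ is $K$-equivariant.*

*Proof.* Let $\mathcal S$ be the space of all values $\Phi_A(0)$, with the Hilbert–Schmidt inner product. Put $\nu(X)\Phi=\sigma(X)\Phi-\Phi\tau(X)$ for $X\in\mathfrak k_{\mathbb C}$.

Evaluation at $0$ is the orthogonal projection onto the constants, so the operator norm of $\Phi_A(0)$ is at most $\|A\|$. The operator $A_g=U^\sigma_{g^{-1}}AU^\tau_g$ is again an intertwiner, and
$$
\Phi_{A_g}(0)=\sigma(b(g,0))^{-1}\,\Phi_A(g0)\,\tau(b(g,0)).
$$
In particular, $\mathcal S$ is $K$-invariant. By averaging $A$ over the unitary rotations $f(z)\mapsto f(e^{i\theta}z)$, we see that every $\Phi\in\mathcal S$ is the constant symbol of an intertwiner.

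For $g=\exp s(x_j+\bar x_j)$, a computation in $SL_2$ gives $b(g,0)\in\exp(-uh_j)\exp\mathfrak p^-$, where $u=\log\cosh s$. So for $\Phi\in\mathcal S$, the family $e^{u\nu(h_j)}\Phi$ is bounded as $u\to\infty$. Hence the self-adjoint operator $\nu(h_j)$ is nonpositive on $\mathcal S$.

By (S1), $\nu([a^*,a])\le0$ on $\mathcal S$ for all $a\in\mathfrak p^+$. By (2), $\nu(H)\le0$ on $\mathcal S$. This proves the first assertion.

If $\nu(H)=0$, apply (2) to every orthonormal basis. We get $\nu([a^*,a])=0$ on $\mathcal S$ for all $a$. By polarization these brackets span $\mathfrak k_{\mathbb C}$, which proves the second assertion. ∎

Now let $A$ be an invertible intertwiner from $M^{\varrho^0}$ to $M^{\sigma^0}$. By Lemma 8, both $\Phi_A(0)$ and its inverse $\Phi_{A^{-1}}(0)$ are block triangular with respect to the eigenvalues of $H$, with $K$-equivariant diagonal blocks. These diagonal blocks are mutually inverse. Hence $\varrho^0\cong\sigma^0$, and Theorem A is proved. ∎

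## 8. Proof of Theorem B

Let $D$ be the unit disc, with coordinate given by the basis vector $x=x_1$ of $\mathfrak p^+$. Then $H=h_1/2$, and a datum is regular exactly when $-\varrho(H)>0$. The one-dimensional datum with $-\tau(H)=\lambda$ gives the kernel $(1-z\bar w)^{-2\lambda}$.

Let $T$ be irreducible and homogeneous of finite multiplicity, and let $U$ be its associated representation (Lemma 6). The unitary $e^{2\pi iN}$ commutes with $T$, so it is scalar. The blocks are therefore the eigenspaces $\mathcal H(t)$ of $N$, with $t$ in a coset $c+\mathbb Z$.

Put $L=-\pi(x)$, so that $L^*=\pi(\bar x)$. On $\mathcal F$ we have, using Lemma 7,
$$
[N,L]=-L,\quad[L,L^*]=2N,\quad[L,T]=1,\quad[N,T]=T,\quad[L^*,T]=T^2. \tag{15}
$$

Since the blocks have bounded dimension, $U$ is a finite sum of irreducible representations. By the classification [P], each summand has one of three types.

* **Type I:** $L$ is locally nilpotent. These are the highest weight representations, including the trivial one.
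* **Type II:** $N<0$, $L$ is injective, and $L^*$ is locally nilpotent.
* **Type III:** $L$ is bijective.

Let $\mathcal C=N(N-1)-L^*L$ be the Casimir operator, and put $\omega_0=\min_{t\in c+\mathbb Z}t(t-1)\le0$. On any submodule where $L$ is bijective, each eigenvalue of $\mathcal C$ occurs in every block. Since $L^*L>0$ there, each such eigenvalue is less than $\omega_0$.

### A splitting

Define
$$
\eta=N-TL,\qquad y=L^*-T^2L-2T\eta .
$$
From (15), both $\eta$ and $y$ commute with $T$ and $L$, and
$$
[N,\eta]=0,\qquad[\eta,y]=y,\qquad\mathcal C=\eta^2-\eta-yL. \tag{16}
$$
Decompose $\mathcal F$ into generalized eigenspaces $\mathcal F_\lambda$ of $\eta$. They are stable under $T$, $L$ and $N$, and $y\mathcal F_\lambda\subset\mathcal F_{\lambda+1}$. Set
$$
\mathcal F'=\bigoplus_{\lambda\notin c+\mathbb Z}\mathcal F_\lambda,\qquad
\mathcal F''=\bigoplus_{\lambda\in c+\mathbb Z}\mathcal F_\lambda .
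$$
Both spaces are stable under $T$ and $\pi$. By (16), $\mathcal C$ is block triangular on each $\mathcal H(t)$. Its eigenvalues on $\mathcal F'$ and on $\mathcal F''$ are thus the numbers $\lambda(\lambda-1)$, for the $\lambda$ occurring there.

On $\mathcal F''$ these eigenvalues are at least $\omega_0$. On $\mathcal F'$, both $TL=N-\eta$ and $LT=N-\eta+1$ are invertible. So $L$ is bijective there, and the eigenvalues are less than $\omega_0$. Since $\mathcal C$ is symmetric, $\mathcal F'\perp\mathcal F''$. By irreducibility of $T$, one of the two spaces is zero.

### Case 1: $\mathcal F=\mathcal F'$

Every occurring $\lambda$ satisfies $\lambda(\lambda-1)<0$, so $0<\operatorname{Re}\lambda<1$. Thus $\lambda$ and $\lambda+1$ cannot both occur, and $y=0$. Then $\mathcal C=\eta^2-\eta$ commutes with $T$. By irreducibility it is a scalar $\omega<\omega_0$.

The maps $L/\sqrt{t(t-1)-\omega}:\mathcal H(t)\to\mathcal H(t-1)$ are unitary and commute with $\eta$. Use them to identify all blocks with $\mathbb C^m$. Then $\eta$ is a constant matrix, and $T=(N-\eta)L^{-1}$ has the blocks stated in (iii).

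To see that $m\le2$, put $J=\eta-\frac12$. Its square is scalar, so $JJ^*+J^*J$ commutes with $J$. Let $v$ be a common eigenvector of these two matrices. Then $\operatorname{span}\{v,J^*v\}$ is invariant under $J$ and $J^*$, and so defines a reducing subspace for $T$. Hence it equals $\mathbb C^m$.

### Case 2: $\mathcal F=\mathcal F''$

There are no summands of type III. Write $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ for the sums of the summands of types I and II. The space $\mathcal H_+$ is the closure of $\bigcup\ker L^n$, which is $T$-invariant because $[L,T]=1$. So
$$
T=\begin{pmatrix}T_+&R\\0&T_-\end{pmatrix}.
$$
Each $g(T)$ is a norm-convergent power series in $T$. Hence $T_\pm$ are homogeneous, associated with the restrictions of $U$.

Passing from $T$ to $T^*$ twists $U$ by complex conjugation of the disc. This replaces $(N,L)$ by $(-N,-L^*)$ and turns type II into type I. Theorem A(2) therefore gives $T_+\cong M^{\varrho}$ and $T_-^*\cong M^{\sigma}$ for regular data, whenever the respective space is nonzero. If one of the spaces is zero, we obtain (i).

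Otherwise $R\ne0$ by irreducibility. We have $N>0$ on $\mathcal H_+$ and $N<0$ on $\mathcal H_-$, and $R$ raises $N$ by one. So we may take $0<c<1$. Then $R$ maps $\mathcal H(c-1)$ into $\mathcal H(c)$ and vanishes on all other blocks. Choose unit vectors $u,v$ and $b>0$ with $Ru=bv$ and $R^*v=bu$.

The upper right corner of $[L^*,T]=T^2$ reads
$$L^*R-RL^*=T_+R+RT_-.$$
Since $u$ lies in the top block of $\mathcal H_-$, we have $L^*u=T_-u=0$. Hence $L^*v=T_+v$.

In the model $\mathcal H_\varrho$, the vector $v$ is a constant, since it lies in the lowest block. By (1), the last equation becomes
$$\varrho(\bar x)v+2czv=zv.$$
Therefore $c=\frac12$ and $\varrho(\bar x)v=0$, so $\mathbb Cv$ is $\varrho$-invariant. Its orthogonal complement in $V$ is also invariant, because $\varrho(\bar x)$ raises the eigenvalues of $-\varrho(H)$ and $c$ is the smallest one.

It follows that $v$ generates a reducing subspace $\mathcal M_+$ of $T_+$. This is the space with $\lambda=\frac12$, the Hardy space, so $T_+$ is the unweighted shift on it. By symmetry, $u$ generates a reducing subspace $\mathcal M_-$ of $T_-^*$ on which $T_-^*$ is the unweighted shift.

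Finally, $R\mathcal M_-=\mathbb Cv$ and $R^*\mathcal M_+=\mathbb Cu$. So $\mathcal M_+\oplus\mathcal M_-$ reduces $T$, and it must equal $\mathcal H$. This gives (ii). ∎
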